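\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\meq}{\mu_{eq}}

\title[Sharp rates for Fekete points]{Sharp equidistribution rates for Fekete points on real manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a positive line bundle over a projective manifold $X$ of dimension $n$, and let $K\subset X$ be a compact generic nondegenerate $\Cc^5$-piecewise submanifold. Vu proved that, for H\"older weights, the Fekete measures of order $k$ of $K$ converge to the equilibrium measure at a polynomial rate with a small exponent. We find the optimal rate. Against $\Cc^\gamma$ test functions it is $(\log k/k)^{\gamma/2}$ if $\dim_\R K>n$ and $0<\gamma<2$, and $(\log k/k)^{\gamma}$ if $\dim_\R K=n$ and $0<\gamma<1$. The logarithm is necessary for every such $K$. For the remaining $\gamma\le2$ the rate is $1/k$ up to a power of $\log k$. On the unit sphere without weight, the rate is exactly $k^{-\gamma}$ for $0<\gamma<1$.
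\end{abstract}

\maketitle

\noindent{\bf Classification AMS 2010}: 32U15.

\tableofcontents

\section{Introduction}

This paper determines how fast Fekete points approach the equilibrium state on the real manifolds studied by Vu in \cite{Vu}. We first describe the results for a compact subset $K$ of the unit sphere $\Sb^n\subset\R^{n+1}$, where the statements need no complex geometry.

Let $s_1,\dots,s_{N_k}$ be a basis of the space $\mathcal P_k(K)$ of restrictions to $K$ of real polynomials of degree at most $k$. A \emph{Fekete configuration} of order $k$ is a point $x\in K^{N_k}$ at which $|\det[s_i(x_j)]|$ is largest. Its \emph{Fekete measure} is $\mu_k=N_k^{-1}\sum_j\delta_{x_j}$. If $K$ has interior points in $\Sb^n$, then $\mu_k$ converges weakly to the equilibrium measure $\meq$ of $K$, by a theorem of Berman, Boucksom and Witt Nystr\"om \cite{BBW}. The case $K=\Sb^n$, where $\meq$ is the normalized volume, is due to Marzo and Ortega-Cerd\`a \cite{MO}. We measure the convergence by
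$$\dist_\gamma(\mu,\mu'):=\sup_{\|v\|_{\Cc^\gamma}\le1}|\langle\mu-\mu',v\rangle|,$$
so that $\dist_1$ is equivalent to the Kantorovich--Wasserstein distance. Throughout the paper, $k\ge2$ and
$$\eps_k:=\frac{\log k}{k}.$$
We write $A\lesssim B$ if $A\le cB$ with $c$ independent of $k$ and of the Fekete configuration, and $A\asymp B$ if $A\lesssim B\lesssim A$.

\begin{theorem}\label{th_domain}
Let $K\subset\Sb^n$ be the closure of a nonempty open set whose boundary is nondegenerate piecewise smooth in the sense of \cite{Vu}. Then
$$\dist_\gamma(\mu_k,\meq)\lesssim\eps_k^\gamma\quad(0<\gamma<1),\qquad \dist_1(\mu_k,\meq)\lesssim\frac{(\log k)^4}{k}.$$
\end{theorem}

On the whole sphere, the first logarithm disappears.

\begin{theorem}\label{th_sphere}
For $K=\Sb^n$ we have
$$\dist_\gamma(\mu_k,\meq)\asymp k^{-\gamma}\quad(0<\gamma<1),\qquad \frac1k\lesssim\dist_1(\mu_k,\meq)\lesssim\frac{(\log k)^2}{k}.$$
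\end{theorem}

The bounds for $\dist_1$ obtained in \cite{Vu} in these two cases are $k^{-1/72+\epsilon}$ and $k^{-1/36+\epsilon}$.

We now pass to the general setting. Let $X$ be a connected projective manifold of dimension $n$. Let $L$ be an ample line bundle on $X$, with a smooth metric $h_0$ whose first Chern form $\omega$ is K\"ahler. Pointwise norms induced by $h_0$ are denoted by $|\cdot|$. Let $s_1,\dots,s_{N_k}$ now be a basis of $H^0(X,L^k)$. For a compact set $K\subset X$ and a continuous weight $\phi$ on $K$, a Fekete configuration of order $k$ of $(K,\phi)$ is a point of $K^{N_k}$ maximizing
$$|\det[s_i(x_j)]|\,e^{-k\phi(x_1)-\cdots-k\phi(x_{N_k})}.$$
Fekete measures are defined as before. The equilibrium measure $\meq(K,\phi)$ is recalled in Section \ref{sec_upper}.

\begin{definition}[\cite{Vu}]\label{def_K}
A compact set $K\subset X$ is a nondegenerate $\Cc^5$-piecewise submanifold of dimension $d$ if, near each of its points, some $\Cc^5$ chart identifies it with a finite union of convex polyhedra of dimension $d$. It is generic if no tangent space of these pieces lies in a complex hyperplane.
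\end{definition}

As in the proofs of \cite{Vu}, genericity is understood up to the boundary of each piece. It forces $d\ge n$. Here is the main result.

\begin{theorem}\label{th_main}
Let $K$ be a compact generic nondegenerate $\Cc^5$-piecewise submanifold of $X$ of dimension $d$. Fix $\alpha\in(0,1)$ and $M>0$. Let $R_k(\gamma)$ be the supremum of $\dist_\gamma(\mu_k,\meq(K,\phi))$ over all weights with $\|\phi\|_{\Cc^\alpha(K)}\le M$ and all their Fekete measures $\mu_k$ of order $k$. The following estimates hold, the lower ones for $k$ large.

$(i)$ If $d>n$, then
$$R_k(\gamma)\asymp\eps_k^{\gamma/2}\quad(0<\gamma<2),\qquad \eps_k\lesssim R_k(2)\lesssim\eps_k(\log k)^2.$$

$(ii)$ If $d=n$, then
$$R_k(\gamma)\asymp\eps_k^{\gamma}\quad(0<\gamma<1),\qquad \eps_k\lesssim R_k(1)\lesssim\eps_k(\log k)^3,$$
and $\eps_k\lesssim R_k(\gamma)\lesssim\eps_k(\log k)^2$ for $1<\gamma\le2$.
\end{theorem}

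The sharp rates cannot be improved by letting the constant depend on the weight. Put $r_k:=\eps_k^{1/2}$ if $d>n$, and $r_k:=\eps_k$ if $d=n$.

\begin{theorem}\label{th_single}
Let $K,\alpha$ be as above, let $0<\gamma\le2$, and let $(\delta_k)$ be a positive sequence tending to $0$. There is $\phi\in\Cc^\alpha(K)$ such that, for every choice of Fekete measures,
$$\limsup_{k\to\infty}\frac{\dist_\gamma(\mu_k,\meq(K,\phi))}{\delta_k\,r_k^\gamma}=\infty.$$
\end{theorem}

The power of $k$ is thus known for all $\gamma\le2$. We do not obtain the exact power of $\log k$ when $\gamma=2$, or when $d=n$ and $\gamma\ge1$. We also do not know whether $\dist_1(\mu_k,\meq)\lesssim1/k$ on $\Sb^n$ for $n\ge2$.

Let us compare with earlier work. Dinh, Ma and Nguyen \cite{DMN} proved the bound $k^{-\beta\gamma}(\log k)^{3\beta\gamma}$, with $\beta=\alpha'/(24+12\alpha')$, for sets on which the equilibrium weights are $\alpha'$-H\"older. Vu \cite{Vu} verified this regularity for the sets of Definition \ref{def_K}. He obtained $\beta=\alpha/(48+24\alpha)$, and twice that value for smooth $K$. Nguyen \cite{Ng} and Ahn and Nguyen \cite{AN} extended the bound of \cite{DMN} to further sets, including the uniformly polynomially cuspidal ones. Our upper bounds apply to all these sets, with exponents independent of $\alpha'$; see Theorem \ref{th_upper}.

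For $n=1$ and domains with $\Cc^2$ boundary, Wu \cite{Wu} recently proved $\dist_2\lesssim\eps_k^{1/2}$. Theorem \ref{th_main} replaces this by $(\log k)^3/k$, in every dimension. Lev and Ortega-Cerd\`a \cite{LO} proved $\dist_1\asymp k^{-1/2}$ when $K=X$ and the weight is smooth with strictly positive curvature. Theorem \ref{th_single} shows that their rate fails for H\"older weights.

The method of \cite{BBW,DMN,Wu} differentiates an asymptotic formula for the energy, and in its quantitative form this costs a square root. We argue differently. We write a test function in terms of averages of $\log|s|$, where $s$ is a random section of $L^m$ and $m\le k$. The Cauchy--Binet formula relates its sum over a Fekete configuration to the volume of multiplication by $s$ on $H^0(X,L^k)$. A Koszul complex shows that this volume is nearly a polynomial of degree $n$ in $k$. The qualitative theorem of \cite{BBW} then identifies the leading coefficient. The lower bounds come from digging narrow wells in the weight at the Fekete points.

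Several ingredients are classical. Nearby degrees are already compared in \cite{MO}. Volumes of multiplication maps are a standard tool for the arithmetic Hilbert--Samuel theorem \cite{AB}, and determinants of Koszul complexes go back to Cayley, see \cite{GKZ}. Lemma \ref{le_tame}$(iii)$ is a form of Demailly's approximation theorem \cite{De}, and Proposition \ref{pr_koszul} follows H\"ormander's argument in \cite{Ho}.

In Section \ref{sec_upper} we prove the upper bounds and Theorems \ref{th_domain} and \ref{th_sphere}, assuming one key estimate. That estimate is established in Sections \ref{sec_tame} and \ref{sec_volume}. Section \ref{sec_lower} contains the lower bounds.

\section{Upper bounds for H\"older equilibrium weights}\label{sec_upper}

We normalize $dd^c=\frac i\pi\partial\dbar$ and write $\omega_\psi=\omega+dd^c\psi$. A quasi-p.s.h.\ function $\psi$ is $\omega$-p.s.h.\ if $\omega_\psi\ge0$. For a non-pluripolar compact set $K$, put
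$$\phi_K:=\sup\{\psi:\ \psi\text{ is $\omega$-p.s.h. and }\psi\le\phi\text{ on }K\}.$$
This function will always be continuous, hence $\omega$-p.s.h. The equilibrium measure is $\meq(K,\phi):=\omega_{\phi_K}^n/\int_X\omega^n$. We use three known facts.

\begin{itemize}
\item[(F1)] The measure $\meq(K,\phi)$ is supported on $K\cap\{\phi_K=\phi\}$. It depends continuously on $\phi$ for the uniform norm \cite{BT,BB}.
\item[(F2)] Any sequence of Fekete measures of $(K,\phi)$ of orders $k\to\infty$ converges weakly to $\meq(K,\phi)$ \cite{BBW}.
\item[(F3)] If $K$ is as in Theorem \ref{th_main} and $0<\alpha<1$, then $K$ is non-pluripolar, and $\phi\mapsto\phi_K$ sends bounded subsets of $\Cc^\alpha(K)$ to bounded subsets of $\Cc^{\alpha/2}(X)$ \cite[Th.~2.3]{Vu}.
\end{itemize}

Call $K$ \emph{totally real} if it is covered by finitely many compact subsets of generic $\Cc^2$ submanifolds of real dimension $n$. This is the case in Theorem \ref{th_main}$(ii)$. By (F3), the next result contains the upper bounds of Theorem \ref{th_main}.

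\begin{theorem}\label{th_upper}
Let $K$ be a non-pluripolar compact set and $\phi$ a continuous weight. Assume that $\|\phi_K\|_{\Cc^{\alpha'}(X)}\le M'$ for some $\alpha'\in(0,1)$. Write $D_k(\gamma)=\dist_\gamma(\mu_k,\meq(K,\phi))$.

$(i)$ We have $D_k(\gamma)\lesssim\eps_k^{\gamma/2}$ for $0<\gamma<2$, and $D_k(2)\lesssim\eps_k(\log k)^2$.

$(ii)$ If $K$ is totally real, then $D_k(\gamma)\lesssim\eps_k^\gamma$ for $0<\gamma<1$, $D_k(1)\lesssim\eps_k(\log k)^3$, and $D_k(\gamma)\lesssim\eps_k(\log k)^2$ for $1<\gamma\le2$.

The constants depend on $\phi$ only through $\alpha'$ and $M'$.
\end{theorem}

The key estimate is the following. Its proof is postponed to Section \ref{sec_volume}.

\begin{proposition}\label{pr_key}
Let $u$ be $\omega$-p.s.h.\ with $\|u\|_{\Cc^{\alpha'}}\le M'$. Let $\mu_k$ be a Fekete measure of order $k$ of $(X,u)$, and put $\nu_k:=\mu_k-\meq(X,u)$. If $\psi_1,\psi_2$ are $\omega$-p.s.h., $\|\psi_i\|_{\Cc^1}\le1$ and $|\psi_1-\psi_2|\le\eta$, then
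$$|\langle\nu_k,\psi_1-\psi_2\rangle|\le C\eps_k\log^2(e+\eta/\eps_k),$$
where $C$ depends only on $X,L,h_0,\alpha',M'$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th_upper}]
Put $u=\phi_K$. For $s\in H^0(X,L^k)$, the function $k^{-1}\log|s|$ is $\omega$-p.s.h., so $\sup_K|s|e^{-k\phi}=\sup_X|s|e^{-ku}$. Apply this to the determinant, one variable at a time. Since $u\le\phi$ on $K$, it follows that every Fekete configuration of $(K,\phi)$ is one of $(X,u)$. The equilibrium measures also agree, so Proposition \ref{pr_key} applies to $\nu_k=\mu_k-\meq(K,\phi)$.

Let $\|v\|_{\Cc^\gamma}\le1$. Convolution with an even kernel in charts gives, for $\lambda\ge1$, functions $v^\lambda$ with $\|v-v^\lambda\|_{\Cc^0}\lesssim\lambda^{-\gamma}$ and $\|v^\lambda\|_{\Cc^2}\lesssim\lambda^{2-\gamma}$. Let $\lambda$ run through $1,2,4,\dots$, and put $v_1=v^1$ and $v_\lambda=v^\lambda-v^{\lambda/2}$. For every $\Lambda\ge1$,
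\begin{equation}\label{eq_dyadic}
v=\sum_{\lambda\le\Lambda}v_\lambda+O(\Lambda^{-\gamma}),\qquad \|v_\lambda\|_{\Cc^i}\lesssim\lambda^{i-\gamma}\quad(i=0,1,2),
\end{equation}
where the case $i=1$ follows by interpolation. Below, $c$ denotes small positive constants.

$(i)$ Take $\Lambda=\eps_k^{-1/2}$. Proposition \ref{pr_key} with $\psi_1=c\lambda^{\gamma-2}v_\lambda$, $\psi_2=0$ and $\eta\asymp\lambda^{-2}$ gives
$$|\langle\nu_k,v_\lambda\rangle|\lesssim\lambda^{2-\gamma}\eps_k\log^2(e\Lambda/\lambda).$$
For $\gamma<2$, the sum over $\lambda\le\Lambda$ is $O(\Lambda^{2-\gamma}\eps_k)=O(\eps_k^{\gamma/2})$. For $\gamma=2$, apply the proposition directly to $\psi_1=cv$ and $\psi_2=0$.

$(ii)$ Cover $K$ by finitely many compact sets $K_i$, each contained in the zero set of a $\Cc^2$ map $\rho_i:U_i\to\R^n$ whose complex Jacobian $\partial\rho_i$ is invertible. Let $\theta_i\ge0$ be a cutoff function in $U_i$, equal to $1$ near $K_i$. Put
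$$g_\lambda:=c\sum_i\theta_i\,\big(|\rho_i|^2+\lambda^{-2}\big)^{1/2}.$$
The function $(|y|^2+\lambda^{-2})^{1/2}$ is convex on $\R^n$, with gradient bounded by $1$. Its Hessian is $\gtrsim\lambda$ where $|y|\lesssim1/\lambda$. Hence, for $c$ small, $\|g_\lambda\|_{\Cc^1}\le1/2$ and $\omega_{g_\lambda}\ge\omega/2$ on $X$. Since $\partial\rho_i$ is invertible, we also have $\omega_{g_\lambda}\gtrsim\lambda\omega$ on the $(2/\lambda)$-neighborhood of $K$.

Let $\zeta_\lambda$ be supported in that neighborhood and equal to $1$ on $K$, with $\|\zeta_\lambda\|_{\Cc^i}\lesssim\lambda^i$ for $i\le2$. By \eqref{eq_dyadic}, Proposition \ref{pr_key} applies to
$$\psi_1=g_\lambda+c\lambda^{\gamma-1}\zeta_\lambda v_\lambda,\qquad\psi_2=g_\lambda,\qquad\eta\asymp1/\lambda.$$
Take $\Lambda=1/\eps_k$. As $\nu_k$ is supported on $K$, we obtain
$$|\langle\nu_k,v_\lambda\rangle|\lesssim\lambda^{1-\gamma}\eps_k\log^2(e\Lambda/\lambda).$$
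Summing over $\lambda\le\Lambda$ gives the three estimates.
\end{proof}

The next lemma compares Fekete configurations of two different spaces. It is used for the sphere and again in Section \ref{sec_volume}.

\begin{lemma}\label{le_binet}
Let $V,W$ be spaces of complex functions on a set $Y$, of dimensions $N\le N'$. Let $x\in Y^N$ and $y\in Y^{N'}$ maximize the moduli of their Vandermonde determinants. Let $\ell_1,\dots,\ell_N$ be the Lagrange basis of $V$ at $x$, and put $\|\tau\|_y^2=\sum_i|\tau(y_i)|^2$ for $\tau\in W$. Let $f$ be a function with $fV\subset W$ which vanishes at no $x_j$ or $y_i$. Put $P=\log\|f\ell_1\wedge\cdots\wedge f\ell_N\|_y$ and $b=\frac12\log\binom{N'}{N}$. Then
$$\sum_j\log|f(x_j)|-b\ \le\ P\ \le\ \sum_i\log|f(y_i)|+(N'-N)\max_i\big|\log|f(y_i)|\big|+b.$$
Moreover, $\|\cdot\|_y$ and the sup norm on $W$ differ by a factor at most $\sqrt{N'}$.
\end{lemma}

\begin{proof}
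Let $(\ell'_i)$ be the Lagrange basis of $W$ at $y$. Maximality gives $|\ell_i'|\le1$, which proves the last assertion. For $I\subset\{1,\dots,N'\}$ with $N$ elements, put
$$A_I=\det[\ell_j(y_i)]_{i\in I,\,j\le N},\qquad B_I=\det[\ell'_i(x_j)]_{i\in I,\,j\le N},\qquad f_I=\prod_{i\in I}f(y_i).$$
Maximality of $x$ gives $|A_I|\le1$. Replace the points $y_i$, $i\in I$, by $x_1,\dots,x_N$. This multiplies the Vandermonde determinant of $W$ by $\pm B_I$, so $|B_I|\le1$.

We have $e^{2P}=\sum_I|A_If_I|^2$, and the upper bound follows. Evaluating $f\ell_j\in W$ at $x_l$ gives
$$f(x_l)\delta_{jl}=\sum_i\ell'_i(x_l)f(y_i)\ell_j(y_i).$$
By the Cauchy--Binet formula, $\prod_jf(x_j)=\sum_IB_IA_If_I$. The Cauchy--Schwarz inequality yields the lower bound.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th_domain} and \ref{th_sphere}]
As in \cite{Vu}, take for $X$ the projective quadric complexifying $\Sb^n$, and $L=\mathcal O(1)$ with the Fubini--Study metric. The real Fekete configurations of $K$ are then those of $(K,0)$. So Theorem \ref{th_domain} follows from (F3) and Theorem \ref{th_upper}$(ii)$.

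Now let $K=\Sb^n$ and $\nu=\mu_k-\meq$. Put $\vartheta(m)=(m/k)\log(ek/m)$ for $1\le m\le k$, and $\vartheta(m)=1$ for $m\ge k$. Note that $\vartheta(jm)\le j\vartheta(m)$. Let $q\in\mathcal P_m(\Sb^n)$ with $|q|\le1$. We claim that
\begin{equation}\label{eq_sphere}
\langle\nu,\log(1+q/4)\rangle\le C\vartheta(m).
\end{equation}
This is trivial for $m\ge k$. For $m<k$, apply Lemma \ref{le_binet} to the complexifications of $\mathcal P_k$ and $\mathcal P_{k+m}$, with $f=1+q/4$. Here $N\asymp N'\asymp k^n$ and $N'-N\asymp mk^{n-1}$. Therefore
$$2b\le(N'-N)\log\frac{eN'}{N'-N}\lesssim N\vartheta(m).$$
Every rotation of $y$ is again a Fekete configuration. Averaging the inequality of the lemma over rotations replaces $\sum_i\log f(y_i)$ by $N'\langle\meq,\log f\rangle$. This gives \eqref{eq_sphere}.

Let $S$ be the supremum of $\langle\nu,q\rangle/\vartheta(m)$ over all such $m$ and $q$. It is finite because $\vartheta\ge\vartheta(1)$. We have
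$$\frac q4=\log\Big(1+\frac q4\Big)+\sum_{j\ge2}\frac{(-q)^j}{j4^j},\qquad|\langle\nu,q^j\rangle|\le jS\vartheta(m).$$
Hence $S/4\le C+S/12$, so $S\le6C$. By Jackson's theorem, if $\|v\|_{\Cc^\gamma}\le1$, then $v$ is within $O(m^{-\gamma})$ of an element of $\mathcal P_m$. Taking differences of these approximations along $m=2^j$, we get
$$|\langle\nu,v\rangle|\lesssim k^{-\gamma}+\sum_{1\le 2^j\le k}2^{-j\gamma}\vartheta(2^j).$$
This is $O(k^{-\gamma})$ for $\gamma<1$, and $O((\log k)^2/k)$ for $\gamma=1$.

For the lower bounds, use regularizations of $v=\min(\dist(\cdot,x),1/k)^\gamma$, where $x$ is viewed as a finite set. This function has bounded $\gamma$-H\"older norm and vanishes on $x$. For $c$ small, the caps of radius $c/k$ centered on $x$ cover at most half of the sphere. So $\langle\meq,v\rangle\gtrsim k^{-\gamma}$.
\end{proof}

\section{Estimates for tame potentials}\label{sec_tame}

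In this section, $C$ denotes constants depending only on $(X,L,h_0)$. Given a continuous function $w$, write $\|s\|_w$ and $\|s\|_{2,w}$ for the sup norm and the $L^2(\omega^n)$ norm of $|s|e^{-w}$. For an injective map $S$ between Hermitian spaces, $\kappa(S)$ is the least $\kappa\ge1$ such that all singular values of $S$ lie in $[\kappa^{-1},\kappa]$.

\subsection{Tame potentials and random sections}

\begin{definition}
Let $T\ge3$ and let $p\ge1$ be an integer. A $T$-tame potential of degree $p$ is a continuous function $w$ on $X$ with $p\omega+dd^cw\ge0$, such that $p\le T$, $|w|\le p\log T$, and $|w(z)-w(z')|\le\log T$ whenever $\dist(z,z')\le1/T$.
\end{definition}

The sum of two $T$-tame potentials is $T^2$-tame. A \emph{Fubini--Study potential} of degree $m$ is a function $\Psi=\frac12\log\sum_i|s_i|^2$, where the $s_i$ are finitely many sections of $L^m$ without common zero. Using the products $s_is_j$, we see that $2\Psi$ is a Fubini--Study potential of degree $2m$.

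\begin{lemma}\label{le_tame}
There is $p_0\ge3$ with the following properties. Let $w$ be $T$-tame of degree $p$.

$(i)$ For $s\in H^0(X,L^p)$ we have $T^{-C}\|s\|_w\le\|s\|_{2,w}\le T^C\|s\|_w$ and $|\nabla s|\le T^Ce^w\|s\|_w$, where $\nabla$ is the Chern connection.

$(ii)$ If $p\ge p_0$ and $i\ge1$, every $\dbar$-closed $L^2$ form $f$ of type $(0,i)$ with values in $L^p$ equals $\dbar g$ for some $g$ with $\|g\|_{2,w}\le T^C\|f\|_{2,w}$.

$(iii)$ If $p\ge p_0$, there is a Fubini--Study potential $\Psi$ of degree $p$ with $|\Psi-w|\le C\log T$. In particular, $\Psi$ is $T^C$-tame.
\end{lemma}

\begin{proof}
On a ball of radius $c/T$, with $c$ a small constant, $L^p$ has a holomorphic frame $e$ such that $|\log|e||\le C$ and $|d\log|e||\le CT$. On this ball, $w$ differs from its central value by at most $\log T$. So $(i)$ follows from the mean value and Cauchy inequalities.

Using cutoffs in charts, choose for each $z\in X$ a function $\chi_z$ with $dd^c\chi_z\ge-C\omega$ and $|\chi_z-n\log\dist(\cdot,z)|\le C$. Put $w'=(1-p_0/p)w$. Then $|w'-w|\le p_0\log T$ and $p\omega+dd^cw'\ge p_0\omega$. If $p_0$ is large, both $w'$ and $w'+\chi_z$ define metrics on $L^p\otimes K_X^{-1}$ with curvature at least $\omega$. For such metrics, the H\"ormander--Demailly theorem \cite[Cor.~5.3]{De} solves $\dbar$ in bidegree $(n,i)$, $i\ge1$, with a uniform $L^2$ bound. The choice $w'$ gives $(ii)$.

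For $(iii)$, define $\Psi$ by an orthonormal basis for $\|\cdot\|_{2,w}$. Then $e^{\Psi(z)}=\sup_s|s(z)|/\|s\|_{2,w}$, and $(i)$ gives $\Psi\le w+C\log T$. Let $\theta$ be a standard cutoff in the ball of radius $c/T$ about $z$, equal to $1$ on the ball of half that radius. Solve $\dbar g=\dbar(\theta e)$ with the weight $w'+\chi_z$. Since $e^{-2\chi_z}$ is not integrable, $g(z)=0$. The holomorphic section $s=\theta e-g$ satisfies $|s(z)|\ge1/C$ and $\|s\|_{2,w}\le T^Ce^{-w(z)}$. Hence $\Psi(z)\ge w(z)-C\log T$.
\end{proof}

By $(ii)$ and the Riemann--Roch theorem, $N_p$ is a polynomial of degree $n$ in $p$ for $p\ge p_0$.

The \emph{random section} attached to $\Psi=\frac12\log\sum|s_i|^2$ is $s=\sum\xi_is_i$. Here the $\xi_i$ are independent copies of a centered complex Gaussian variable $\xi$, normalized by $\E\log|\xi|=0$. For each $z$, the variable $|s(z)|e^{-\Psi(z)}$ has the law of $|\xi|$. In particular,
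\begin{equation}\label{eq_mean}
\E\log|s(z)|=\Psi(z).
\end{equation}

\begin{lemma}\label{le_random}
Let $w,\chi$ be $T$-tame of degrees $p,m$. Let $s$ be the random section attached to a Fubini--Study potential $\Psi$ of degree $m$ with $|\Psi-\chi|\le\log T$.

$(i)$ For every nonempty finite set $Y\subset X$, we have $\E\max_Y\big|\log|s|-\chi\big|\le\log(CT\,\#Y)$.

$(ii)$ Multiplication by $s$, from $(H^0(X,L^p),\|\cdot\|_{2,w})$ to $(H^0(X,L^{p+m}),\|\cdot\|_{2,w+\chi})$, satisfies $\E\log\kappa(s)\le C\log T$.
\end{lemma}

\begin{proof}
Assertion $(i)$ follows from Jensen's inequality, because $\E(|\xi|+|\xi|^{-1})<\infty$.

For $(ii)$, Lemma \ref{le_tame}$(i)$ allows us to use sup norms. The norm of the map is at most $\|s\|_\chi$. Since $\E\|s\|_{2,\chi}^2\le CT^2$, we have $\E\log^+\|s\|_\chi\le C\log T$.

Now let $\|\sigma\|_w=1$. By the gradient bound, $|\sigma|e^{-w}\ge1/(2T)$ on some ball of radius $T^{-C}$. There is a set $Y$ of at most $T^{C'}$ points which meets every ball of that radius. Thus $\|s\sigma\|_{w+\chi}\ge(2T)^{-1}\min_Y|s|e^{-\chi}$ for all such $\sigma$, and $(i)$ completes the proof.
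\end{proof}

\subsection{A Koszul complex with polynomial bounds}

\begin{lemma}\label{le_sections}
Let $w$ be $T$-tame of degree $h\ge p_0$. There is a tuple $\sigma=(\sigma_0,\dots,\sigma_n)$ of sections of $L^h$ with $T^{-C}\le|\sigma|e^{-w}\le T^C$ on $X$.
\end{lemma}

\begin{proof}
Take $\Psi$ from Lemma \ref{le_tame}$(iii)$, and let the $\sigma_i$ be independent random sections attached to it. By Markov's inequality and Lemma \ref{le_tame}$(i)$, with probability at least $1/2$ we have $|\sigma|+|\nabla\sigma|\le T^Ce^w$ on $X$. Let $0<t<1$. On that event, $|\sigma(z)|\ge te^{\Psi(z)}$ implies $|\sigma|\ge te^{\Psi(z)}/2$ on the ball of radius $tT^{-C_1}$ about $z$, for a suitable constant $C_1$.

We can cover $X$ by $C(T^{C_1}/t)^{2n}$ such balls. At each center $z$, the probability that $|\sigma(z)|<te^{\Psi(z)}$ is at most $Ct^{2n+2}$. For $t$ a suitable negative power of $T$, these probabilities add up to less than $1/2$. So some $\sigma$ has the required properties.
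\end{proof}

Keep $w$ and $\sigma$, and let $w_0$ be $T$-tame of degree $p\ge p_0$. For $0\le q\le n+1$, consider
$$E_q:=\textstyle\bigwedge^q\C^{n+1}\otimes L^{p+(n+1-q)h},\quad\text{with the potential }w_0+(n+1-q)w.$$
Put $E_q=0$ for other $q$. Let $D:E_q\to E_{q-1}$ be contraction with $\sigma$. All norms below are the weighted $L^2$ norms.

\begin{proposition}\label{pr_koszul}
The complex $(H^0(X,E_\bullet),D)$ is exact. The nonzero singular values of its differentials lie in $[T^{-C},T^C]$.
\end{proposition}

\begin{proof}
The upper bound is clear. Put $g=\bar\sigma/|\sigma|^2$, viewed through the metric as a section of $\C^{n+1}\otimes L^{-h}$. Then $|g|+|\dbar g|\le T^Ce^{-w}$, and $D(g\wedge a)+g\wedge Da=a$. We let $D$ and $g\wedge{}$ act only on the bundle factor of a form, so that $D$ commutes with $\dbar$.

We prove the following statement, for all $q$, by descending induction on $i$. If $a$ is an $L^2$ form of type $(0,i)$ with values in $E_q$, and $\dbar a=0$, $Da=0$, then $a=Db$ with $\dbar b=0$ and $\|b\|\le T^C\|a\|$. The case $i=0$ is the proposition.

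Put $b_0=g\wedge a$, so that $Db_0=a$. If $i=n$, take $b=b_0$. Otherwise, $\dbar b_0$ is killed by $\dbar$ and by $D$, and its norm is at most $T^C\|a\|$. By induction, $\dbar b_0=Db_1$ with $\dbar b_1=0$. By Lemma \ref{le_tame}$(ii)$, $b_1=\dbar b_2$. Each of these two steps costs a factor $T^C$. Then $b=b_0-Db_2$ has the required properties.
\end{proof}

\section{Volumes of multiplication maps}\label{sec_volume}

\subsection{Two lemmas of linear algebra}

For an injective map $S:V\to W$ of Hermitian spaces, let $\vol S$ be the product of its singular values. Equivalently, $\vol S=\|Se_1\wedge\cdots\wedge Se_N\|$ for an orthonormal basis $(e_j)$ of $V$. In this subsection, ``const'' stands for a number which does not depend on $S$.

\begin{lemma}\label{le_norm}
$(i)$ Changing the norm of $V$ adds $\mathrm{const}$ to $\log\vol S$. Changing the norm of $W$ by a factor at most $R$ adds $\mathrm{const}+O((\dim W-\dim V)\log R)$.

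$(ii)$ Let $A\subset V$ be a subspace, and let $\bar S:V/A\to W/SA$ be the induced map. Then $\vol S=\vol(S|_A)\vol\bar S$ and $\kappa(\bar S)\le\kappa(S)$.
\end{lemma}

\begin{proof}
The first claim is clear. For the second, compare the two volume elements on $W$. Their ratio is the product of the corresponding ratios on $SV$ and on $W/SV$. The ratio on $W$ does not depend on $S$, and the two quotient norms differ by a factor at most $R$. Assertion $(ii)$ follows from the block triangular form of $S$ and the definition of the quotient norms.
\end{proof}

\begin{lemma}\label{le_torsion}
Let $(V_\bullet,D)$ and $(W_\bullet,D')$ be exact complexes of Hermitian spaces, in degrees $0,\dots,n+1$. Assume that the nonzero singular values of $D$ and $D'$ lie in $[R^{-1},R]$. Let $S$ be an injective morphism from the first complex to the second. Put $\kappa=\max_q\kappa(S_q)$ and $r=\max_q(\dim W_q-\dim V_q)$. Then
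$$\sum_q(-1)^q\log\vol S_q=\mathrm{const}+O(r\log(R\kappa)),$$
where the implicit constant depends only on $n$.
\end{lemma}

\begin{proof}
Let $Z_q\subset V_q$ and $Z'_q\subset W_q$ be the kernels of the differentials, and put $z_q=\log\vol(S|_{Z_q})$. Thus $z_{-1}=z_{n+1}=0$. Since $S$ is injective, $S^{-1}Z'_q=Z_q$, and so $\dim Z'_q/SZ_q\le r$. Consider the natural maps
$$V_q/Z_q\xrightarrow{\ F\ }W_q/SZ_q\xrightarrow{\ \pi\ }W_q/Z'_q.$$
By Lemma \ref{le_norm}$(ii)$, we have $\log\vol S_q=z_q+\log\vol F$ and $\kappa(F)\le\kappa$.

By exactness, $D$ and $D'$ identify $V_q/Z_q$ and $W_q/Z_q'$ with $Z_{q-1}$ and $Z'_{q-1}$. They change the norms by factors at most $R$, and they turn $\pi F$ into $S|_{Z_{q-1}}$. Hence $\kappa(\pi F)\le R^2\kappa$, and Lemma \ref{le_norm}$(i)$ gives
$$\log\vol(\pi F)=z_{q-1}+\mathrm{const}+O(r\log R).$$

The map $\pi$ is an orthogonal projection whose kernel has dimension at most $r$. So its restriction to the image of $F$ has at most $r$ singular values different from $1$. They all lie in $[(R\kappa)^{-2},1]$. Therefore $\log\vol F=\log\vol(\pi F)+O(r\log(R\kappa))$. Altogether,
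$$\log\vol S_q=z_q+z_{q-1}+\mathrm{const}+O(r\log(R\kappa)),$$
and the alternating sum telescopes.
\end{proof}

\subsection{The case of Fubini--Study potentials}

Let $u$ and $\nu_k$ be as in Proposition \ref{pr_key}, and write $\meq=\meq(X,u)$. In the rest of this section, constants may also depend on $\alpha'$ and $M'$.

\begin{proposition}\label{pr_FS}
Let $p_0\le m\le k\le T$. Let $\Psi_+,\Psi_-$ be $T$-tame Fubini--Study potentials of degree $m$ with $|\Psi_+-\Psi_-|\le\log T$. Then
$$|\langle\nu_k,\Psi_+-\Psi_-\rangle|\le C\,\frac mk\,\log T\,\log\frac{ek}m.$$
\end{proposition}

Put $\Psi=(\Psi_++\Psi_-)/2$ and $v=(\Psi_+-\Psi_-)/2$. Let $s_\pm$ be the random sections attached to $\Psi_\pm$. For a function $F$ on $H^0(X,L^m)$, define
$$\mathcal DF:=\tfrac12\big(\E F(s_+)-\E F(s_-)\big).$$
This operation kills constants. For $p\ge m$, consider the Hermitian spaces
$$V_p:=\big(H^0(X,L^p),\|\cdot\|_{2,pu}\big),\qquad W_p:=\big(H^0(X,L^{p+m}),\|\cdot\|_{2,pu+\Psi}\big).$$
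As $u$ is H\"older continuous, both potentials are $(pT)^C$-tame. Moreover, $\dim W_p-\dim V_p\le Cmp^{n-1}$. Let $\kappa_p(s)$ and $P_p(s)$ be the values of $\kappa$ and $\log\vol$ for the multiplication map $s:V_p\to W_p$. Lemma \ref{le_random} gives
\begin{equation}\label{eq_kappa}
\E\log\kappa_p(s_\pm)\le C\log(pT).
\end{equation}
In particular, $P_p(s_\pm)$ is integrable.

For each $p\ge m$, choose a Fekete configuration $x$ of order $p$ of $(X,u)$, taking the given one when $p=k$. Define
$$a(p):=\sum_jv(x_j),\qquad b(p):=\mathcal DP_p,\qquad e_p:=mp^{n-1}\log(pT).$$

\begin{lemma}\label{le_three}
For all integers $p\ge h\ge m$, we have

$(i)$ $a(p)=b(p)+O(e_p)$;

$(ii)$ $b(p+1)=b(p)+O(e_p)$;

$(iii)$ $\sum_{j=0}^{n+1}(-1)^j\binom{n+1}{j}\,b(p+jh)=O(e_p)$.
\end{lemma}

\begin{proof}
$(i)$ Choose a unit vector in each fiber of $L$. We may then regard $\sigma e^{-pu}$ for $\sigma\in V_p$, $\tau e^{-pu-\Psi}$ for $\tau\in W_p$, and $f=se^{-\Psi}$ as functions on the set $X$. Let $y$ maximize the Vandermonde determinant of $W_p$, and put $a'=\sum_iv(y_i)$. Let $P(s)$ be the quantity in Lemma \ref{le_binet}.

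The norm $\|\cdot\|_y$ differs from the norm of $W_p$ by a factor at most $(pT)^C$. So Lemma \ref{le_norm}$(i)$ gives $\mathcal DP=b(p)+O(e_p)$. In Lemma \ref{le_binet}, we have $\log\binom{N'}N\le(N'-N)\log N'\le Ce_p$. Take expectations in that lemma, using \eqref{eq_mean} and Lemma \ref{le_random}$(i)$. We get, for both signs,
$$\pm a(p)-Ce_p\le\E P(s_\pm)\le\pm a'+Ce_p.$$
The two signs together force $a'=a(p)+O(e_p)$. Hence $\E P(s_\pm)=\pm a(p)+O(e_p)$, which proves $(i)$.

$(ii)$ It is enough to show that $b(p+l)=b(p)+O(e_p)$ for $l=p_0$ and $l=p_0+1$. By Lemmas \ref{le_tame}$(iii)$ and \ref{le_random}$(ii)$, there is a nonzero section $\tau$ of $L^l$ such that $\tau:W_p\to W_{p+l}$ satisfies $\kappa\le(pT)^C$. Put $Q(s)=\log\vol(s\tau:V_p\to W_{p+l})$. This is $P_p(s)$ computed with another norm on $W_p$. So $\mathcal DQ=b(p)+O(e_p)$ by Lemma \ref{le_norm}$(i)$.

Up to a constant, $Q(s)$ is also the logarithm of the volume of $s$ restricted to $\tau V_p\subset V_{p+l}$. This subspace has codimension $O(p^{n-1})$. Lemma \ref{le_norm}$(ii)$ and \eqref{eq_kappa} then give $\mathcal DQ=b(p+l)+O(e_p)$.

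$(iii)$ Choose $\sigma$ by Lemma \ref{le_sections} for $w=hu$. Form its two Koszul complexes, with $w_0=pu$ and with $w_0=pu+\Psi$. Their terms are
$$\textstyle\bigwedge^q\C^{n+1}\otimes V_{p+(n+1-q)h}\qquad\text{and}\qquad\bigwedge^q\C^{n+1}\otimes W_{p+(n+1-q)h}.$$
Multiplication by $s\ne0$ is an injective morphism between them. By Proposition \ref{pr_koszul}, Lemma \ref{le_torsion} applies with $R=(pT)^C$ and $r\le Cmp^{n-1}$. Apply $\mathcal D$ to its conclusion and use \eqref{eq_kappa}.
\end{proof}

The next argument is a discrete version of Marchaud's inequality for finite differences.

\begin{proof}[Proof of Proposition \ref{pr_FS}]
For real $t\ge m$, put $F(t)=b(\lfloor t\rfloor)-N_{\lfloor t\rfloor}\langle\meq,v\rangle$, and define $e_t$ by the same formula as $e_p$. Recall that $|v|\le\log T$ and that $N_p$ is a polynomial of degree $n$. So $F$ also satisfies $(ii)$ and $(iii)$ of Lemma \ref{le_three}. By $(i)$ and (F2),
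\begin{equation}\label{eq_F}
|F(t)|\le Ct^n\log(tT),\qquad F(t)=o(t^n)\quad\text{as }t\to\infty.
\end{equation}
The second statement is for fixed $m,T,\Psi_\pm$; no uniformity is needed. Define
$$F_0=F,\qquad F_{j+1}(t)=F_j(2t)-2^jF_j(t)\quad(0\le j\le n).$$

We can write $F_{n+1}(t)=\sum_{i=1}^{2^{n+1}}\lambda_iF(it)$, with coefficients depending only on $n$. This expression vanishes when $F$ is replaced by a polynomial of degree at most $n$. Hence $\sum_i\lambda_iz^{i-1}$ is divisible by $(z-1)^{n+1}$. For integer $t$, it follows that $F_{n+1}(t)$ is a fixed linear combination of the differences in $(iii)$, with $h=t$ and $p$ a bounded multiple of $t$. Thus $F_{n+1}(t)=O(e_t)$. By $(ii)$, this holds for all real $t\ge m$.

Since $F_n(t)=o(t^n)$, we deduce that
$$F_n(t)=-\sum_{l\ge0}2^{-n(l+1)}F_{n+1}(2^lt)=O(e_t).$$

Choose $J\ge0$ with $t_0:=2^{-J}k\in[m,2m)$. Let $t$ run through $t_0,2t_0,\dots,k$, and put $G_j(t)=F_j(t)/(mt^{n-1}\log T)$. As $k\le T$, we have $G_n(t)=O(1)$. By \eqref{eq_F}, $G_j(t_0)=O(1)$ for every $j$. Finally,
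$$G_j(2t)=2^{j-n+1}G_j(t)+2^{1-n}G_{j+1}(t).$$
For $j=n-1$, this gives $G_{n-1}(t)=O(1+J)$. For $j<n-1$, the first coefficient is at most $1/2$. So the same bound passes successively to $G_{n-2},\dots,G_0$. Therefore
$$|F(k)|\le Cmk^{n-1}(1+J)\log T.$$
By Lemma \ref{le_three}$(i)$, $N_k\langle\nu_k,v\rangle=F(k)+O(e_k)$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr_key}]
We may assume $\eta>0$. Put $m_1=\max(p_0,\lceil\eta^{-1}\log k\rceil)$. If $m_1>k$, then either $k<p_0$ or $\eta\lesssim\eps_k$, and the estimate is trivial.

Otherwise, let $m$ run through $m_1,2m_1,\dots,m_*$, where $k/2<m_*\le k$. The potentials $m\psi_i$ are $k$-tame. Lemma \ref{le_tame}$(iii)$ gives $k^C$-tame Fubini--Study potentials $\Psi_{i,m}$ with $|\Psi_{i,m}-m\psi_i|\le C\log k$. Hence
$$\psi_i=\frac{\Psi_{i,m_1}}{m_1}+\sum_{m<m_*}\frac{\Psi_{i,2m}-2\Psi_{i,m}}{2m}+O(\eps_k).$$
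We may assume $\eta\le2$, so that $m_1\eta\le C\log k$. Then the differences $\Psi_{1,m_1}-\Psi_{2,m_1}$ and $\Psi_{i,2m}-2\Psi_{i,m}$ are all $O(\log k)$.

Apply Proposition \ref{pr_FS} to each of them, with $T=k^C$. After division by the degree, each contributes $O(\eps_k\log(ek/m_1))$. There are $O(\log(ek/m_1))$ terms, and $k/m_1\le\eta/\eps_k$. This proves the estimate.
\end{proof}

\section{Lower bounds}\label{sec_lower}

Let $K,d,\alpha,M$ be as in Theorem \ref{th_main}, and fix $\beta\in(\alpha,1)$. Choose a coordinate ball $U$, centered at a point of $K$, in which $K$ is a submanifold $\{\rho=0\}$. Here $\rho:U\to\R^{2n-d}$ is of class $\Cc^2$, and we may take $\partial\rho$ surjective because $K$ is generic. Fix concentric balls $U'\Subset U''\Subset U$. The balls $B(a,r)$ below are Euclidean, and configurations are viewed as finite subsets of $K$.

\subsection{Weights with narrow wells}

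The first lemma is a local form of the Lipschitz estimate of Sadullaev and Zeriahi \cite{SZ}. We give a direct proof.

\begin{lemma}\label{le_barrier}
There are $C,R_0>0$ with the following property. Let $a\in K\cap U''$, $0<R\le R_0$ and $A,S>0$. Let $f$ be continuous on $\overline B(a,R)$, with $dd^cf\ge-A\omega$, $f\le S$, and $f\le0$ on $K$. Then, on this ball,
$$f(z)\le C(S+AR^2)\,|z-a|/R.$$
\end{lemma}

\begin{proof}
The case $d=2n$ is trivial. Otherwise, rescale to the unit ball, replace $\rho$ by $\rho(a+R\,\cdot)/R$, and divide $f$ by $S+AR^2$. Then $f\le1$ and $dd^cf\ge-C\,dd^c|z|^2$. The $\Cc^2$ norm of $\rho$ and a right inverse of $\partial\rho$ are uniformly bounded. For a small constant $\delta$, consider
$$H=\frac{2|\rho|}{\delta}-\frac{|\rho|^2}{\delta^2}+|z|^2\qquad\text{on}\qquad\Omega=\{|z|<1,\ 0<|\rho|<\delta\}.$$
We have $f\le H$ on $\partial\Omega$.

Given $z_0\in\Omega$, choose $\xi$ with $|\xi|\le C$ and $\partial\rho(z_0)\xi=\rho(z_0)/|\rho(z_0)|$. For small $t\in\C$,
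$$|\rho(z_0+t\xi)|=|\rho(z_0)|+2\Re t+O(|t|^2),$$
with a uniform constant. So the mean of $f-H$ on a small circle $|t|=s$ exceeds its value at $z_0$ by at least $(\delta^{-2}-C\delta^{-1})s^2$. This is positive if $\delta$ is small enough. Thus $f-H$ has no local maximum in $\Omega$, and $f\le H$ there. Where $|\rho|\ge\delta$, we have $f\le|\rho|/\delta$. Since $|\rho|\le C|z|$, the lemma follows.
\end{proof}

Let $\phi_0$ be smooth on $X$, and let $x$ be a Fekete configuration of order $k$ of $(K,\phi_0)$. Let $b\in(0,1]$ and put $\tau=b\eps_k$. We consider weights
\begin{equation}\label{eq_g}
\phi=\phi_0+g,\qquad\text{where }g\in\Cc^\beta(X)\text{ and }0\le g\le\min\big(\tau,\dist(\cdot,x)^\beta\big).
\end{equation}
Since $g\ge0$ and $g$ vanishes on $x$, \emph{the configuration $x$ is also a Fekete configuration of $(K,\phi)$}.

Put $f=\phi_K-\phi_0$. It is continuous by (F3), and $\phi_K\le(\phi_0)_K+\tau$. Apply Lemma \ref{le_barrier} to $(\phi_0)_K-\phi_0$ with $R=R_0$. We get
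\begin{equation}\label{eq_lip}
f(z)\le\tau+C_0|z-a|\qquad\text{for }a\in K\cap U'',\ |z-a|\le R_0.
\end{equation}
Here and below, $C_0$ denotes constants which may depend on a bound for $\|\phi_0\|_{\Cc^2}$, but not on $b$ or $k$. The \emph{wells} are the sets $\{\dist(\cdot,x_j)\le\tau^{1/\beta}\}$ with $x_j\in U''$.

\begin{lemma}\label{le_wells}
Let $k$ be large in terms of $b$ and $\|\phi_0\|_{\Cc^2}$. Then the union of the wells has $\meq(K,\phi)$-measure at most $Cb^n$, with $C$ independent of $b$ and $\phi_0$.
\end{lemma}

\begin{proof}
Let $q$ be a smooth potential of $\omega_{\phi_0}$ near $\overline{U''}$. On $B(x_j,1/k)$, consider the p.s.h.\ function
$$F=\max\big(f+q-q(x_j),-\tau\big).$$
For $k$ large, we have $C_0/k<\tau/2$, so $|F|\le2\tau$ by \eqref{eq_lip}. On the support of $\meq(K,\phi)$ we have $f=g\ge0$, by (F1). Thus $(dd^cF)^n=\omega_{\phi_K}^n$ near that support.

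The well lies in $\overline B(x_j,\varrho)$ with $\varrho=C\tau^{1/\beta}$. The Bedford--Taylor capacity of this ball in $B(x_j,1/k)$ is a constant times $\big(\log\frac1{k\varrho}\big)^{-n}$, see \cite{BT}. Since $\beta<1$, we have $\log\frac1{k\varrho}\gtrsim\log k$. The well therefore has measure at most $C(\tau/\log k)^n=C(b/k)^n$. There are at most $N_k\lesssim k^n$ wells.
\end{proof}

\subsection{Oscillating test functions}

\begin{proposition}\label{pr_holes}
Let $\phi_0$ be smooth with $\meq(K,\phi_0)(U')>0$, and let $0<\gamma\le2$. There is $c>0$ with the following property. For all large $k$, there are $g\in\Cc^\beta(X)$ and a Fekete measure $\mu_k$ of $(K,\phi_0+g)$ such that
$$\dist_\gamma\big(\mu_k,\meq(K,\phi_0+g)\big)\ge c\,r_k^\gamma,$$
and $\|g\|_{\Cc^\alpha}\to0$ as $k\to\infty$.
\end{proposition}

\begin{proof}
Let $\mu_k$ be the measure of the configuration $x$ above. Put $r=b'r_k$, where the small constants $b$ and then $b'$ are chosen below. By (F2), $\mu_k(U')$ is bounded below for $k$ large. A maximal $r$-separated subset of $K\cap U'$ splits into a bounded number of $20r$-separated subsets. One of them, say $\Sigma$, satisfies
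$$\mu_k\Big(\bigcup_{a\in\Sigma}B(a,r)\Big)\ge c_1,$$
with $c_1>0$ independent of $b,b',k$. Fix $b$ so that the bound in Lemma \ref{le_wells} is at most $c_1/2$. Define
$$K'=K\setminus\bigcup_{a\in\Sigma}B(a,3r),\qquad g=\min\big(\tau,\dist(\cdot,K'\cup x)^\beta\big).$$
Then \eqref{eq_g} holds, and $\|g\|_{\Cc^\alpha}\lesssim\tau^{1-\alpha/\beta}$.

\smallskip
\emph{Claim.} If $b'$ is small and $k$ is large, then $f(z)<\tau$ for all $a\in\Sigma$ and $z\in K\cap B(a,2r)$.
\smallskip

Let $a'\in K$ satisfy $5r\le|a'-a|\le11r$. Then $K\cap B(a',2r)\subset K'$, and $f\le0$ on $K'$. By \eqref{eq_lip} and Lemma \ref{le_barrier} with $R=2r$,
\begin{equation}\label{eq_ring}
f(\zeta)\le C_0(\tau+r)\,|\zeta-a'|/r\qquad\text{for }\zeta\in B(a',2r).
\end{equation}

Suppose first that $d>n$. The tangent space $T_zK$ contains a complex line; let $\xi$ be a unit vector in it. For $|t|=8r$, the point $\zeta=z+t\xi$ is within $Cr^2$ of a point $a'$ as above. So $f(\zeta)\le C_0(\tau+r)r$. The submean inequality on this disc gives $f(z)\le C_0(\tau r+r^2)$. As $r^2=b'^2\eps_k$, this is less than $\tau$ for $b'$ small.

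Suppose now that $d=n$. Choose $a'\in K$ with $|a'-a|=6r$. By \eqref{eq_ring}, there is $t\in(0,1)$, independent of $b'$ and $k$, such that $f\le(\tau+r)/2$ on $B(a',tr)$. This ball lies in $B(z,9r)$, on which $f\le\tau+C_0r$ by \eqref{eq_lip}. The submean inequality on $B(z,9r)$ gives
$$f(z)\le\big(1-\tfrac12(t/9)^{2n}\big)\tau+C_0r.$$
As $r=b'\eps_k$, this is less than $\tau$ for $b'$ small. The claim is proved.

For $k$ large we have $\tau^{1/\beta}\ll r$. Hence $g=\tau$ on $K\cap B(a,2r)$ outside the wells. By the claim and (F1), the part of $\meq(K,\phi)$ in $\bigcup_aB(a,2r)$ is carried by the wells. Its mass is therefore at most $c_1/2$.

Let $0\le\theta\le1$ be smooth, supported in $B(0,2)$ and equal to $1$ on $B(0,1)$. The function $v=\sum_{a\in\Sigma}\theta((\cdot-a)/r)$ satisfies $\|v\|_{\Cc^\gamma}\lesssim r^{-\gamma}$ and $\langle\mu_k-\meq(K,\phi),v\rangle\ge c_1/2$.
\end{proof}

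\subsection{A fixed test function}

Fix a smooth function $\chi$ supported in $U'$ and positive at its center. After scaling, we may assume that $0\le\chi\le1$, $dd^c\chi\ge-\omega/2$ and $\|\chi\|_{\Cc^\alpha}\le M/2$. For $t\in[0,1]$, put $u_t=(t\chi)_K$ and $\mu^t=\meq(K,t\chi)$. Since $t\chi$ is $\omega$-p.s.h., we have $u_t=t\chi$ on $K$.

\begin{proposition}\label{pr_smooth}
There are a smooth function $v$ and $c>0$ with the following property. For all large $k$, some weight $\phi$ with $\|\phi\|_{\Cc^\alpha}\le M$ has a Fekete measure $\mu_k$ such that $|\langle\mu_k-\meq(K,\phi),v\rangle|\ge c\,\eps_k$.
\end{proposition}

\begin{proof}
Two bounded $\omega$-p.s.h.\ functions with the same Monge--Amp\`ere measure differ by a constant \cite{Bl}. Since $u_1-u_0$ is not constant, there is a smooth $v$ with $\langle\mu^1-\mu^0,v\rangle=2$. The measure $\mu^t$ is continuous in $t$. So, for $k$ large, there is $t\in[0,1-\tau]$ with
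$$\langle\mu^{t+\tau}-\mu^t,v\rangle\ge\tau.$$

Use \eqref{eq_g} with $\phi_0=t\chi$ and $g=\min(\tau\chi,\dist(\cdot,x)^\beta)$. For $k$ large, both $\phi_0$ and $\phi$ have $\Cc^\alpha$ norm at most $M$. Put
$$\phi_1=(t+\tau)\chi,\qquad u=\phi_K,\qquad u^+=u_{t+\tau},\qquad w=u^+-u.$$
Then $0\le w\le\tau$. On the support of $\omega_u^n$ we have $w=\tau\chi-g$, which vanishes outside the wells. Lemma \ref{le_wells} gives $\int w\,\omega_u^n\le Cb^n\tau$.

Let $\Theta=\sum_{j=0}^{n-1}\omega_{u^+}^j\wedge\omega_u^{n-1-j}$, so that $\omega_{u^+}^n-\omega_u^n=dd^cw\wedge\Theta$. This measure is carried by $K$, where $u^+=\phi_1$. Integrating $u^+-\phi_1$ against it by parts, we find
$$\int w\,\omega_{\phi_1}\wedge\Theta=\int w\,\omega_{u^+}\wedge\Theta.$$
The integrals $\int w\,\omega_{u^+}^j\wedge\omega_u^{n-j}$ decrease with $j$, because $\int w\,dd^cw\wedge\Theta'\le0$ for each term $\Theta'$ of $\Theta$. Since $\omega\le2\omega_{\phi_1}$, we obtain
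$$\Big|\int v\,(\omega_{u^+}^n-\omega_u^n)\Big|=\Big|\int w\,dd^cv\wedge\Theta\Big|\le C\int w\,\omega_{u^+}\wedge\Theta\le Cn\int w\,\omega_u^n\le C'b^n\tau.$$

For $b$ small, it follows that $\langle\meq(K,\phi)-\meq(K,\phi_0),v\rangle\ge\tau/2$. But $x$ is a Fekete configuration for both weights. For one of them, the error is thus at least $\tau/4$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th_main}]
We first check that $\mu^0(U')>0$. Otherwise $\chi\le u_0$ almost everywhere for $\omega_{u_0}^n$, because $u_0\ge0$. The domination principle \cite[Cor.~2.5]{BEGZ} then gives $\chi\le u_0$ on $X$. This is false at the center of $U'$, where $u_0=0$.

Proposition \ref{pr_holes} with $\phi_0=0$ now gives $R_k(\gamma)\gtrsim r_k^\gamma$. Proposition \ref{pr_smooth} gives $R_k(\gamma)\gtrsim\eps_k$. Together these are all the stated lower bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_single}]
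Let $\mathcal B$ be the closure in $\Cc^\alpha(K)$ of the restrictions of smooth functions. It contains the restrictions of functions in $\Cc^\beta(X)$. The set $\mathcal O=\{\phi\in\mathcal B:\meq(K,\phi)(U')>0\}$ is open by (F1), and it contains $0$.

For $l\ge2$, let $\mathcal F_l$ consist of the $\phi\in\mathcal O$ such that, for every $k\ge l$, some Fekete measure of order $k$ satisfies
$$\dist_\gamma(\mu_k,\meq(K,\phi))\le l\,\delta_kr_k^\gamma.$$
By (F1) and the compactness of $K^{N_k}$, this set is closed in $\mathcal O$.

We show that it has empty interior. Let $\phi_0\in\mathcal O$ be smooth. For $k$ large, Proposition \ref{pr_holes} gives a weight arbitrarily close to $\phi_0$, with a Fekete configuration $x$ which violates the above inequality. Add to this weight a small positive multiple of $\dist(\cdot,x)^\beta$. The inequality is still violated, and $x$ becomes the only Fekete configuration of order $k$, up to ordering. The new weight is not in $\mathcal F_l$.

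By Baire's theorem, some $\phi\in\mathcal O$ belongs to no $\mathcal F_l$. This weight has the required property.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} A.~Abbes and T.~Bouche, \emph{Th\'eor\`eme de Hilbert--Samuel ``arithm\'etique''}, Ann. Inst. Fourier 45 (1995), 375--401.

\bibitem{AN} H.~Ahn and N.~C.~Nguyen, \emph{Convergence speed for Fekete points on uniformly polynomially cuspidal sets}, arXiv:2408.03053.

\bibitem{BT} E.~Bedford and B.~A.~Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982), 1--40.

\bibitem{BB} R.~Berman and S.~Boucksom, \emph{Growth of balls of holomorphic sections and energy at equilibrium}, Invent. Math. 181 (2010), 337--394.

\bibitem{BBW} R.~Berman, S.~Boucksom and D.~Witt Nystr\"om, \emph{Fekete points and convergence towards equilibrium measures on complex manifolds}, Acta Math. 207 (2011), 1--27.

\bibitem{Bl} Z.~B{\l}ocki, \emph{Uniqueness and stability for the complex Monge--Amp\`ere equation on compact K\"ahler manifolds}, Indiana Univ. Math. J. 52 (2003), 1697--1701.

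\bibitem{BEGZ} S.~Boucksom, P.~Eyssidieux, V.~Guedj and A.~Zeriahi, \emph{Monge--Amp\`ere equations in big cohomology classes}, Acta Math. 205 (2010), 199--262.

\bibitem{De} J.-P.~Demailly, \emph{Analytic methods in algebraic geometry}, International Press, 2012.

\bibitem{DMN} T.-C.~Dinh, X.~Ma and V.-A.~Nguyen, \emph{Equidistribution speed for Fekete points associated with an ample line bundle}, Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017), 545--578.

\bibitem{GKZ} I.~M.~Gelfand, M.~M.~Kapranov and A.~V.~Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem{Ho} L.~H\"ormander, \emph{Generators for some rings of analytic functions}, Bull. Amer. Math. Soc. 73 (1967), 943--949.

\bibitem{LO} N.~Lev and J.~Ortega-Cerd\`a, \emph{Equidistribution estimates for Fekete points on complex manifolds}, J. Eur. Math. Soc. 18 (2016), 425--464.

\bibitem{MO} J.~Marzo and J.~Ortega-Cerd\`a, \emph{Equidistribution of Fekete points on the sphere}, Constr. Approx. 32 (2010), 513--521.

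\bibitem{Ng} N.~C.~Nguyen, \emph{Regularity of the Siciak--Zaharjuta extremal function on compact K\"ahler manifolds}, arXiv:2305.04171.

\bibitem{SZ} A.~Sadullaev and A.~Zeriahi, \emph{H\"older regularity of generic manifolds}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 16 (2016), 369--382.

\bibitem{Vu} D.-V.~Vu, \emph{Equidistribution rate for Fekete points on some real manifolds}, Amer. J. Math. 140 (2018), 1311--1355; arXiv:1512.08262.

\bibitem{Wu} H.~Wu, \emph{Growth rate of balls of holomorphic sections on compact Riemann surfaces}, arXiv:2604.12333.

\end{thebibliography}

\end{document}
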